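\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\eq#1{(\ref{#1})}
\def\re#1{{Ref.~\cite{#1}}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\vac}{|\epsilon_\mathrm{v}|}
\newcommand{\st}{\sigma_\mathrm{tot}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{\bf Dilaton gluodynamics beyond the ladder approximation\\ and the Froissart bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gluon ladders with dilaton rungs generate a soft Pomeron, $\st\sim s^\Delta$, which violates unitarity at high energy. We sum the leading logarithms of this theory, at zeroth order in the gauge coupling, for any number of exchanged gluons and with rungs between all pairs of them. The sum is a unitary $S$--matrix governed by a linear Langevin equation. We prove upper and lower bounds on its total cross section. If the gluon propagator has a mass gap, $\st$ lies between two positive multiples of $\ln^2s$. For massless gluons it grows as a power, with an exponent of at most $\Delta/2$. Thus the cancellations which make the cross section fall in earlier unitary multiperipheral models do not destroy the growth here. The Pomeron trajectory and the inclusive spectrum are also calculated.
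\end{abstract}

\section{Introduction}

Because of the scale anomaly, gluons couple to scalar excitations of the vacuum with a strength which stays finite as the gauge coupling $g$ goes to zero. Multiperipheral production of these excitations makes the total cross section rise with energy \cite{KL,KLT}. A single ladder, however, describes the amplitude only as long as the amplitude is small. Our aim is to find the cross section when this restriction is lifted.

We use the lagrangian of Kharzeev, Levin and Tuchin \cite{KLT}, which extends that of Migdal and Shifman \cite{MS}:
\beq\label{LAG}
\mathcal L=\frac{\vac}{2m^2}\,e^{\chi/2}(\partial_\mu\chi)^2
+(1-O)\Big(\vac-\frac14F^a_{\mu\nu}F^{a\mu\nu}\Big),\qquad
O=1-e^\chi(1-\chi).
\eeq
Here $\chi$ is the dilaton, $m$ is its mass and $-\vac$ is the energy density of the vacuum. In \re{KLT} the forward two--gluon ladder was summed at order $g^0$, with the result $\st\sim s^\Delta$. The trajectory of a related instanton ladder was found in \re{KKL}, and a soft kernel of this type was combined with the BFKL kernel in \re{BLT}. These calculations all keep two gluons in the $t$--channel.

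The usual way to restore unitarity is to exponentiate the ladder. With a mass gap this gives $\st\sim\ln^2s$ \cite{CW}, the fastest growth allowed by the Froissart bound \cite{FR}. But exponentiation omits the rungs which connect different ladders, and in the theory \eq{LAG} these are as large as the rungs retained. They can change the answer completely. Auerbach, Aviv, Sugar and Blankenbecler \cite{AASB} included them in a solvable multiperipheral model, found a cross section which \emph{falls} as a power of energy, and argued that the features of their models are general. Blankenbecler and Fried \cite{BF} found similar cancellations in an approximate treatment of a modified $\phi^3$ theory. An intercept above one therefore does not by itself imply a rising cross section.

In Reggeon field theory with postulated Pomeron vertices an expanding disc is known to arise \cite{ACJ}, and all loops have been included numerically \cite{KBB}. In perturbative QCD, $\ln^2s$ growth has been argued to follow from saturation combined with a mass gap \cite{FIIM}, whereas Coulomb tails lead to a power \cite{KW}. A unitary summation of Pomeron loops is still lacking there \cite{LEV}. We know of no earlier proof of two--sided $\ln^2s$ bounds for a unitary sum of gluon exchanges with all pairwise rungs and full transverse dynamics.

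In sec.~2 we reduce this sum to a Langevin equation. The representation of $S$ as the exponential of a multiperipheral chain operator is due to \re{AASB}. Its treatment by Gaussian variables goes back to Refs.~\cite{BSS,CDYO}, and Langevin evolution in rapidity is familiar at small $x$ \cite{WEI}. In sec.~3 we recover the ladder and find its trajectory $\alpha_P(t)$. Sec.~4 contains the central estimate: the squared gluon field of a \emph{typical} configuration grows with a positive exponent $\gamma$. In sec.~5 we use it to prove that, for a gluon mass $\mu>0$ and $Y=\ln(s/s_0)\to\infty$,
\beq\label{MAIN}
\frac{\pi\gamma^2}{2\mu^2}\le\liminf\frac{\st}{Y^2}\le\limsup\frac{\st}{Y^2}
\le2\pi\inf_{0<t<4\mu^2}\frac{[\alpha_P(t)-1]^2}{t}\,.
\eeq
For $\mu=0$, the case of \re{KLT}, we prove instead
\beq\label{MAIN0}
e^{-4}\Delta\le\liminf\frac{\ln\st}{Y}\le\limsup\frac{\ln\st}{Y}\le\frac\Delta2\,.
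\eeq
The derivation in sec.~2 is a leading logarithmic one, like that of \re{KLT}. The bounds follow from the resulting equation with no further approximation. Their scope is discussed in sec.~6.

\section{Effective theory at high energies}

We take $g\to0$ at fixed colour currents of the target $B$ and the projectile $A$,
\[
J_B^{a+}=\delta(x^-)\rho^a_B(x),\qquad J_A^{a-}=\delta(x^+)\rho^a_A(x-b).
\]
The letters $x,z,b$ denote transverse vectors. As in \re{MV}, the densities $\rho^a_{A,B}$ are independent Gaussian white noises, with variances $\varsigma_{A,B}$, on discs of radii $R_{A,B}$. We subtract the mean over each disc, so that both objects are neutral. The constant $\langle O\rangle$ is absorbed in the normalization of the gluon field.

The theory needs a cutoff $M_0$. Following \re{KLT}, we let a vertex emit dilaton systems of invariant mass below $M_0$. We cut off the gluon momenta covariantly, by the Pauli--Villars propagator
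\beq\label{PROP}
D(q)=\frac{M_0^2}{(\mu^2-q_\nu q^\nu)(M_0^2-q_\nu q^\nu)},\qquad 0\le\mu<M_0 .
\eeq
All currents are conserved, so its tensor structure is $g_{\mu\nu}$. The expansion parameter is $a=m^2M_0^2/(16\pi^2\vac)$, and each operator $O\simeq\chi^2/2$ counts as one power of $a$. We keep the terms $(a^2Y)^k$ at every order in the sources.

Consider a gluon line running from $B$ to $A$. A vertex $OF^2$ between gluons of momenta $q_1,q_2$, polarized along the two currents, is proportional to $q_{1\perp}\!\cdot q_{2\perp}$. Two consecutive vertices, with the propagator between them, give
\beq\label{TWO}
\big[(q_{1\perp}\!\cdot q_{2\perp})(q_{2\perp}\!\cdot q_{3\perp})
-q_2^+q_2^-\,(q_{1\perp}\!\cdot q_{3\perp})\big]\,D(q_2).
\eeq
If the emissions follow each other in the order of their rapidities, $q_2^+q_2^-$ is exponentially small in the rapidity gap. Then \eq{TWO} factorizes and $D$ depends only on $q_{2\perp}$. In the opposite order $q_2^+q_2^-$ is exponentially large, and by \eq{PROP} the expression \eq{TWO} is suppressed as $1/q_2^+q_2^-$. Each line is thus a rapidity ordered chain of transverse propagators and vertices $q_{i\perp}\!\cdot q_{i+1\perp}$.

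Only gluons can span large rapidity intervals, since scalar exchange is power suppressed. A cluster of $j$ vertices at comparable rapidities costs $a^j$ and yields at most one factor $Y$. Hence only pairs of vertices contribute. A pair on the same line is a self--energy or vertex correction and has no free rapidity. A pair on two different lines is a rung. Let $\rho_O$ be the spectral density of $\langle T\,OO\rangle$. The chains do not depend on the components $k^\pm$ of the rung momentum, so a rung in the interval $dy$ has the weight
\beq\label{LAM}
\int_{dy}\frac{dk^+dk^-}{(2\pi)^2}\int_0^{M_0^2}\!\frac{i\,\rho_O(M^2)\,dM^2}{k_\nu k^\nu-M^2+i0}
=\lambda\,dy,\qquad
\lambda=\frac1{4\pi}\int_0^{M_0^2}\!dM^2\rho_O(M^2).
\eeq
The principal value part cancels between the two signs of $k^+k^-$, i.e.\ between direct and crossed graphs. The weight is independent of $k_\perp$ and of colour. A rung therefore joins any two lines at one transverse point and one rapidity.

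These are the Wick rules for a real white noise,
$\av{dW(z,y)\,dW(z',y)}=\delta^2(z-z')\,dy$. From now on $D$ is the transverse propagator. The sum of all chains starting on $B$ solves
\beq\label{PHI}
d\phi^a_y(x)=\sqrt\lambda\int d^2z\,\nabla_zD(x-z)\cdot\nabla\phi^a_y(z)\,dW(z,y),
\qquad \phi^a_0=D*\rho^a_B .
\eeq
This is an It\^o equation, because a line has no contractions with itself. The exchange of $n$ lines gives $\av{(i\eta)^n}/n!$, where $\eta=\int d^2x\,\rho^a_A(x-b)\phi^a_Y(x)$ up to an irrelevant sign. Hence
\beq\label{SOP}
S(b,Y)=\av{e^{i\eta}} .
\eeq
In operator language $dW$ is the sum of the creation and annihilation operators of a dilaton system at $(z,y)$. These sums commute with each other, and their distribution in the vacuum is the Gaussian one. Thus $\eta$ is self--adjoint, and $e^{i\eta}$ is a unitary operator which also contains the production amplitudes.

The average over $\rho_A$ is Gaussian. It gives
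\beq\label{S}
S=\av{e^{-\Omega/2}},\qquad
\Omega=\|\phi_Y\|_b^2\equiv\varsigma_A\!\int_{|x-b|<R_A}\!\!d^2x\,(\phi^a_Y-\bar\phi^a_Y)^2,\qquad
\st=2\!\int\! d^2b\,(1-S),
\eeq
where the bar is the mean over the disc. The remaining average is over $\rho_B$ and $W$.

It is convenient to work with the transverse field $E=\nabla\phi$. It obeys
\beq\label{LANG}
dE_i(x)=\sqrt\lambda\int d^2z\,\Pi_{ij}(x-z)E_j(z)\,dW(z,y),\qquad
\Pi_{ij}=-\partial_i\partial_jD .
\eeq
In momentum space $\Pi_{ij}=p(q)\,\hat q_i\hat q_j$, where $\hat q=q/|q|$ and
\beq\label{P}
p(q)=\frac{q^2}{q^2+\mu^2}\,\frac{M_0^2}{q^2+M_0^2}\,.
\eeq
Since $p$ is square integrable, the coefficient of the noise is a bounded linear map from $E\in L^2$ to Hilbert--Schmidt operators. Such an equation has a unique continuous solution in $L^2$. The solution is a martingale with finite moments, and It\^o's formula applies to it \cite{DZ}.

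\section{Derivation of the Pomeron trajectory}

The ladder is the second moment of \eq{LANG}. By It\^o's formula the matrix $T_{ij}(x)=\langle E^a_i(x)E^a_j(x)\rangle$ satisfies
\beq\label{T}
\partial_yT(x)=\lambda\int d^2z\;\Pi(x-z)\,T(z)\,\Pi(x-z).
\eeq
Put $\xi=\mu^2/M_0^2$. From $D(x)=[K_0(\mu|x|)-K_0(M_0|x|)]/[2\pi(1-\xi)]$ we find
\[
\Pi=P_0+P_2\,(\sigma_3\cos2\varphi+\sigma_1\sin2\varphi),\qquad
P_l=\frac{M_0^2K_l(M_0|x|)-\mu^2K_l(\mu|x|)}{4\pi(1-\xi)},
\]
where $\varphi$ is the azimuth of $x$ and $\sigma_i$ are Pauli matrices.

Write $\int d^2x\,e^{\sqrt t\,x_1}T=T_0+T_3\sigma_3+T_1\sigma_1$. The angular average of $e^{\sqrt t\,x_1}\cos l\varphi$ is the Bessel function $I_l=I_l(|x|\sqrt t)$. The component $T_1$ is odd under reflection and decouples. The pair $(T_0,T_3)$ evolves with the symmetric matrix whose elements are
\[
\omega_{00}=\lambda\!\int\! d^2x\,(P_0^2+P_2^2)I_0,\quad
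\omega_{03}=2\lambda\!\int\! d^2x\,P_0P_2I_2,\quad
\omega_{33}=\lambda\!\int\! d^2x\,(P_0^2I_0+P_2^2I_4).
\]
These converge for $t<4\mu^2$ and at $t=0$. The larger eigenvalue gives the trajectory:
\beq\label{TRAJ}
\alpha_P(t)-1\equiv\omega(t)=\frac{\omega_{00}+\omega_{33}}2
+\sqrt{\frac{(\omega_{00}-\omega_{33})^2}4+\omega_{03}^2}\;.
\eeq
With the notation $\int_q=\int d^2q/(2\pi)^2$, its value at $t=0$ is
\beq\label{DELTA}
\Delta=\frac\lambda2\int_qp^2=\Delta_0\,\frac{1-\xi^2+2\xi\ln\xi}{(1-\xi)^3}\le\Delta_0,
\qquad \Delta_0=\frac{\lambda M_0^2}{8\pi}.
\eeq
The mixing term first contributes at order $t^2$, so the slope is
\beq\label{SLOPE}
\alpha_P'(0)=\frac\lambda8\int_q\Big[(\nabla_qp)^2+\frac{2p^2}{q^2}\Big]
=\frac{\Delta_0}{2M_0^2}\Big[\ln\frac1\xi-\frac43+\mathcal O(\xi\ln\xi)\Big].
\eeq

For $\mu=0$, Eq.~\eq{DELTA} coincides with the result of a sharp cutoff $|q|<M_0$. Two dilatons with $m\ll M_0$ give $\rho_O=m^4/(32\pi^2\vac^2)$, and so $\Delta_0=a^2/4$. This is the two--dilaton intercept of \re{KLT}, except that the value quoted there is smaller by a factor $\pi$. As a check of our normalization, \eq{LAM} corresponds to the emission measure $dy\,d^2k/16\pi^3$. Multiplied by the squared Lipatov vertex $4g^2N_c/k^2$, this measure gives the standard BFKL coefficient $\alpha_sN_c/\pi^2k^2$. Our bounds hold for any $\lambda>0$.

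Higher moments are not products of ladders. To see this, take one colour, fixed densities $\rho_A=\rho_B$, and $b=0$. Then $\eta=(\phi_0,\phi_Y)$ in the scalar product $(\phi,\phi')=\int\phi D^{-1}\phi'$. The $n$-th moment of $\phi$ evolves with a sum of $n(n-1)/2$ pair kernels. Each is symmetric in this scalar product and has the matrix element $\lambda\int|E_0|^4$ in the state $\phi_0\otimes\phi_0$. Jensen's inequality for the spectral measure gives
\beq\label{MOM}
\av{\eta^n}\ge\eta_0^n\exp\Big[\frac{n(n-1)}2\,\frac{\lambda Y}{\eta_0^2}\int d^2x\,|E_0|^4\Big],
\qquad \eta_0=(\phi_0,\phi_0).
\eeq
The intercepts grow as $n^2$, and the expansion in the number of gluons diverges. As in \re{AASB}, its sum is defined by the unitary operator in \eq{SOP}.

\section{Growth of the typical gluon field}

In this section and the next we set $M_0=1$. Let $N(y)=\int d^2x\,|E_y|^2$. According to \eq{T}, $\av{N}\propto e^{\Delta y}$. This average could be due to rare configurations. For example, the equation $d\phi=\sqrt\Delta\,\phi\,dW$, with no transverse coordinates, also gives $\av{\phi^2}\propto e^{\Delta y}$. Its solution $\phi\propto\exp(\sqrt\Delta\,W-\Delta y/2)$ nevertheless tends to zero almost surely, so that $S\to1$.

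We therefore define the typical exponent
\beq\label{GAM}
\gamma=\sup\big\{\gamma':\ \mathrm{Prob}\,[N(y)\ge e^{\gamma'y}]\to1\ \text{as}\ y\to\infty\big\}.
\eeq
Markov's inequality gives $\gamma\le\Delta$. To bound $\gamma$ from below we apply It\^o's formula to the logarithm of a norm, as is standard for Lyapunov exponents \cite{KH}. The task is to find a norm whose drift is positive for \emph{every} field. It suffices to follow one colour component, which is nonzero almost surely at $y=0$.

Since $E$ is a gradient, its Fourier transform is $\hat q\,u(q)$. For a constant $w_*>1$ define
\beq\label{W}
w(q)=\min(1+q^2,w_*),\qquad N_w=\int_qw|u|^2,\qquad r=\frac{N_w}N\in[1,w_*].
\eeq
Let $H$ be the field with Fourier transform $\hat q\,wp\,u$. From \eq{LANG},
\beq\label{ITO}
dN_w=\Gamma N_w\,dy+2\sqrt\lambda\int d^2x\,(E\cdot H)\,dW,\qquad
\Gamma=\frac{\Delta_0}r\int_0^\infty dq^2\,wp^2 .
\eeq
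The stochastic term has variance $4\lambda\mathcal J\,dy$, where $\mathcal J=\int d^2x\,(E\cdot H)^2$.

For $\mu=0$ the integral in $\Gamma$ equals $\ln w_*+1$. A mass $\mu<1$ reduces it by at most
\[
\int_0^\infty\frac{dq^2}{1+q^2}\Big[1-\frac{q^4}{(1+q^2)^2}\Big]=\frac32 .
\]
Therefore
\beq\label{GLOW}
\Gamma=\frac{\Delta_0}r(\ln w_*+1)\quad(\mu=0),\qquad
\Gamma\ge\frac{\Delta_0}r\Big(\ln w_*-\frac12\Big)\quad(0\le\mu<1).
\eeq

Next we show that the bound on $\mathcal J$ contains no such logarithm. The tensor $\Theta_{ij}=\frac12(E_iH_j+E_jH_i)$ satisfies
\[
\Theta_{ij}\Theta_{ij}=\tfrac12\big[|E|^2|H|^2+(E\cdot H)^2\big]\ge(E\cdot H)^2 .
\]
Let the subscripts $1,2$ refer to the momenta $q$ and $k-q$. The Fourier transform of $\Theta$ is
\[
\tilde\Theta_{ij}(k)=\int_q\frac{w_1p_1+w_2p_2}2\;\hat q_{1i}\hat q_{2j}\,u_1u_2 .
\]
Introduce $h=w/(1+q^2)\ge wp$ and $f=1/(w+r)$. Both are non--increasing in $|q|$, so that $(h_1-h_2)(f_1-f_2)\ge0$. Hence
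\beq\label{CHEB}
\frac{(h_1+h_2)^2}4f_1f_2\le\Big[\frac{(h_1+h_2)(f_1+f_2)}4\Big]^2
\le\Big[\frac{h_1f_1+h_2f_2}2\Big]^2\le\frac{h_1^2f_1^2+h_2^2f_2^2}2 .
\eeq
For any complex matrix with $\sum|X_{ij}|^2=1$, the Cauchy--Schwarz inequality now gives
\[
|X_{ij}\tilde\Theta_{ij}(k)|^2\le
\int_q\frac{h_1^2f_1^2+h_2^2f_2^2}2\,|\hat q_1X\hat q_2|^2\;
\int_q\frac{|u_1u_2|^2}{f_1f_2}\,.
\]
In the term with $h_1f_1$ we use $|\hat q_1X\hat q_2|^2\le|\hat q_1X|^2$, whose average over the direction of $q_1$ is $1/2$. The other term is treated in the same way. The first integral is thus at most $\frac12\int_qh^2f^2$, for all $k$ and $X$. The second, integrated over $k$, equals $(N_w+rN)^2=4N_w^2$. Maximizing over $X$ at each $k$ and using Parseval's identity, we get $\mathcal J\le2N_w^2\int_qh^2f^2$. Since
\[
\int_0^\infty dq^2\,h^2f^2=\frac1{1+r}-\frac r{(w_*+r)^2},
\]
we arrive at
\beq\label{KEY}
\frac{\lambda\mathcal J}{N_w^2}\le\frac{4\Delta_0}r\Big[1-\frac{v^2}{(1+v)^2}\Big],
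\qquad v=\frac r{w_*}\le1 .
\eeq

Choose $\ln w_*=19/2$. By \eq{GLOW} and \eq{KEY} the drift of $\ln N_w$ is
\[
\Gamma-\frac{2\lambda\mathcal J}{N_w^2}\ge
\frac{\Delta_0}{w_*}\Big[\frac1v+\frac{8v}{(1+v)^2}\Big]\ge\frac{3\Delta_0}{w_*}.
\]
The last step is equivalent to $(1-v)(1+3v^2)\ge0$. By \eq{KEY} the martingale part of $\ln N_w$ has quadratic variation at most $16\Delta_0y$. Thus $N_w$ never reaches zero, and the martingale divided by $y$ tends to zero in probability. Since $N\ge N_w/w_*$, we obtain
\beq\label{POS}
\gamma\ge3e^{-19/2}\Delta_0>2\cdot10^{-4}\,\Delta .
\eeq

For $\mu=0$ we also need $\langle\sqrt N\rangle$. Choose now $\ln w_*=4$. The drift of $\sqrt{N_w}$, divided by $\sqrt{N_w}$, is
\[
\frac12\Big(\Gamma-\frac{\lambda\mathcal J}{N_w^2}\Big)\ge
\frac{\Delta}{2w_*}\Big[\frac1v+\frac{4v}{(1+v)^2}\Big]\ge
\frac{\Delta}{2w_*}\Big[\frac1v+v\Big]\ge\frac\Delta{w_*}.
\]
Consequently
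\beq\label{SQRT}
\big\langle\sqrt{N(y)}\big\rangle\ge c\,\exp(e^{-4}\Delta\,y)\qquad(\mu=0).
\eeq
Here and below $c$ and $C$ denote positive constants independent of the rapidities, of $b$ and of the field configuration.

\section{Derivation of the total cross section}

We first control the spreading of the field. Suppose that a weight $\psi>0$ satisfies
\[
\lambda\int d^2x\,\psi(x)\,|\Pi(x-z)n|^2\le\kappa\,\psi(z)
\]
for all $z$ and all unit vectors $n$. Let $\av{\ldots}_0$ be the average at a given field $E_{y_0}$. Eq.~\eq{T} and Gronwall's inequality give the first of the bounds
\beq\label{SPREAD}
\begin{split}
\Big\langle\int\psi|E_y|^2\Big\rangle_0&\le e^{\kappa(y-y_0)}\int\psi|E_{y_0}|^2,\\
\Big\langle\int\psi|E_y-E_{y_0}|^2\Big\rangle_0&\le\big(e^{\kappa(y-y_0)}-1\big)\int\psi|E_{y_0}|^2 .
\end{split}
\eeq
The second follows because $E$ is a martingale. We use the following weights and their translates.

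For $\mu>0$ we take $\psi=e^{\pm\nu|x|}$ with $0<\nu<2\mu$. For $\mu=0$, where $|\Pi|^2\sim|x|^{-4}$, we take $\psi=(1+\varepsilon|x|)^\beta$ with $0<\beta<2$. In these cases the triangle inequality gives a finite $\kappa$. In the last one $\kappa=\lambda\int\psi\,(P_0^2+P_2^2)$, which tends to $\Delta$ as $\varepsilon\to0$. The initial integrals $\langle\int\psi|E_0|^2\rangle$ are finite, for $\mu=0$ because the target is neutral. For $\mu=0$ we also use $\psi=(1+|x|)^{-4}$. Its $\kappa$ is finite, as one sees by splitting the integral at $|x|=|z|/2$.

\paragraph{Upper bounds.}
By convexity of the exponential in \eq{S},
\beq\label{EIK}
1-S\le1-e^{-\av\Omega/2}\le\min\big(1,\tfrac12\av\Omega\big).
\eeq
The exponentiated ladder is therefore an upper bound at every $b$ and $Y$. Poincar\'e's inequality on the disc gives $\Omega\le C\int_{|x-b|<R_A}|E_Y|^2$.

For $\mu>0$, direct the axis $x_1$ along $b$ and use \eq{TRAJ} at $t=\nu^2<4\mu^2$:
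\[
\av\Omega\le Ce^{-\nu|b|}\int d^2x\,e^{\nu x_1}\av{|E_Y|^2}\le Ce^{\omega(\nu^2)Y-\nu|b|}.
\]
Integration of \eq{EIK} over $b$ gives $\st\le2\pi[\omega(\nu^2)Y/\nu]^2+\mathcal O(Y)$. This is the upper bound in \eq{MAIN}.

For $\mu=0$, use the weight $(1+\varepsilon|x|)^\beta$ in the region $|b|>R$, with $R>2R_A$. Then
\[
\st\le2\pi R^2+CR^{-\beta}e^{\kappa Y}.
\]
The choice $R^{2+\beta}=e^{\kappa Y}$ gives $\st\le Ce^{2\kappa Y/(2+\beta)}$. Letting $\varepsilon\to0$ and then $\beta\to2$ in the exponent, we obtain the upper bound in \eq{MAIN0}.

\paragraph{Lower bounds.}
The field has no definite sign, so its contributions at the projectile might cancel. We show that the last short interval of the evolution prevents this. The response of the projectile to a vertex at relative position $z$ is the quadratic form
\[
Q(z;n)=\|n\cdot\nabla D(\,\cdot-z)\|^2_{b=0}\,.
\]
For all $z$ and all unit vectors $n$ it satisfies
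\beq\label{Q}
\begin{aligned}
c\,(1+|z|)^{-3}e^{-2\mu|z|}&\le Q\le Ce^{-2\mu|z|}&&(\mu>0),\\
c\,(1+|z|)^{-4}&\le Q\le C(1+|z|)^{-4}&&(\mu=0).
\end{aligned}
\eeq
Indeed, $n\cdot\nabla D$ is bounded, analytic away from the origin and not constant. So $Q$ is continuous and positive, and only large $z$ needs to be examined. For $\mu>0$, uniformly for $x$ in the disc,
\[
n\cdot\nabla D(x-z)=\frac{D'(|z|)}{|z|}\;e^{\mu\hat z\cdot x}\,(n\cdot x-n\cdot z)\,[1+o(1)],
\]
where $D'(|z|)\sim-c\,|z|^{-1/2}e^{-\mu|z|}$. The functions $1$, $e^{\mu\hat z\cdot x}$ and $x_ie^{\mu\hat z\cdot x}$ are linearly independent. The $L^2$ distance of $e^{\mu\hat z\cdot x}(n\cdot x-n\cdot z)$ from the constants is therefore at least $c\,(1+|n\cdot z|)$, which dominates the error term. This proves the first line of \eq{Q}. For $\mu=0$ the function equals $\mathrm{const}-x\cdot\Pi(z)n+\mathcal O(|z|^{-3})$, and $|\Pi(z)n|\sim1/(2\pi z^2)$ for every $n$. This proves the second line.

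Fix $b$ and $0<\tau\le1$, put $y_0=Y-\tau$, and condition on $\rho_B$ and on the noise before $y_0$. Take $\psi=e^{-\nu|x|}$ if $\mu>0$ and $\psi=(1+|x|)^{-4}$ if $\mu=0$. Define
\[
V=\lambda\sum_a\int d^2z\,Q\big(z-b;E^a_{y_0}(z)\big),\qquad
U=\int d^2z\,\psi(z-b)|E_{y_0}(z)|^2 .
\]
By \eq{Q}, $0<V\le CU$. Split the solution of \eq{PHI} as $\phi_Y=\phi_{y_0}+G+Z$, where $G$ is the stochastic integral with $E$ frozen at $E_{y_0}$. Then $G$ is Gaussian. The It\^o isometry and \eq{SPREAD} give
\[
\av{\|G\|_b^2}_0=\tau V,\qquad \av{\|Z\|_b^2}_0\le C\tau^2U .
\]
Let $g_i$ be the eigenvalues of the covariance of $G$, so that $\sum g_i=\tau V$. For any $\theta>0$, Gaussian integration yields
\[
\av{e^{-\theta\|\phi_{y_0}+G\|_b^2/2}}_0\le\prod_i(1+\theta g_i)^{-1/2}\le(\theta\tau V)^{-1/2}.
\]
Including $Z$ changes the exponential by at most $\sqrt\theta\,\|Z\|_b$. Hence
\[
\av{e^{-\theta\Omega/2}}_0\le(\theta\tau V)^{-1/2}+C\tau(\theta U)^{1/2}.
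\]
Monotonicity and concavity give $1-e^{-\Omega/2}\ge\min(1,\theta^{-1})(1-e^{-\theta\Omega/2})$. With $\theta^{-1}=\tau^{3/2}V$ we conclude that
\beq\label{LAST}
1-\av{e^{-\Omega/2}}_0\ge\min\big(1,\tau^{3/2}V\big)\Big[1-C\tau^{1/4}\sqrt{U/V}\Big],
\eeq
where $C$ does not depend on $\tau$.

Let $\mu=0$. Then $U\le CV$ by \eq{Q}, and a small fixed $\tau$ makes the bracket larger than $1/2$. Apply Jensen's inequality to the concave function $\min(1,\cdot)$ and the probability density $|E_{y_0}|^2/N$, where $N=N(y_0)$:
\[
\int d^2b\,\min(1,U)\ge\int d^2b\,\min\big(1,N\psi(b)\big)
\ge\pi\big(N^{1/4}-1\big)_+^2\ge\pi\Big(\frac{\sqrt N}2-1\Big).
\]
Thus $\st\ge c\,\langle\sqrt{N}\rangle-C$. Together with \eq{SQRT} this completes the proof of \eq{MAIN0}.

Let $\mu>0$. Fix $0<\varepsilon<\gamma/8$, which is possible by \eq{POS}, and take $\tau=e^{-3\varepsilon Y}$. With probability tending to one,
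\beq\label{GOOD}
N(y_0)\ge e^{(\gamma-\varepsilon)Y},\qquad \int_{|z|>\ell Y}d^2z\,|E_{y_0}|^2\le1 .
\eeq
The first property follows from \eq{GAM}. The second holds for any constant $\ell>\kappa/\mu$, by \eq{SPREAD} with the weight $e^{\mu|x|}$ and Markov's inequality.

The disc $|z|\le\ell Y$ meets $\mathcal O(Y^2)$ squares of a unit lattice. When \eq{GOOD} holds and $Y$ is large, one of them carries $\int|E_{y_0}|^2\ge e^{(\gamma-2\varepsilon)Y}$. Call its centre $z_0$ and consider the impact parameters
\beq\label{DISC}
|b-z_0|\le\frac{\gamma-8\varepsilon}{2\mu}\,Y .
\eeq
For these, \eq{Q} gives $V\ge cY^{-3}e^{6\varepsilon Y}\ge e^{5\varepsilon Y}$, so that $\tau^{3/2}V\ge1$. For $|z|\le\ell Y$ we also have $|z-b|\le\ell'Y$, where $\ell'=2\ell+\gamma/2\mu$. Choose $\nu<2\mu$ with $(2\mu-\nu)\ell'\le\varepsilon/2$. Then \eq{Q} and \eq{GOOD} imply
\[
U\le1+CY^3e^{\varepsilon Y/2}\,V\le e^{\varepsilon Y}V .
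\]
The right hand side of \eq{LAST} is therefore at least $1-Ce^{-\varepsilon Y/4}$ throughout the disc \eq{DISC}. The centre of this disc is random, but its area is not, and the integrand in \eq{S} is non--negative elsewhere. Integrating over $b$ before averaging over the earlier evolution, we obtain
\beq\label{LOW}
\st\ge2\pi\Big(\frac{\gamma-8\varepsilon}{2\mu}\Big)^2Y^2\,[1-o(1)] .
\eeq
Since $\varepsilon$ is arbitrary, this completes the proof of \eq{MAIN}.

\paragraph{Multiplicity.}
The final state is the functional $e^{i\eta}$ of the noise. The annihilation operator at $(z,y)$ acts on it as a functional derivative and brings down $i\sqrt\lambda\,E_A^a(z)\cdot E^a_y(z)$. Here $E_A$ is the field of the projectile, evolved by \eq{LANG} from $Y$ down to $y$. The phase drops out of the squared modulus. The two fields depend on disjoint rapidity intervals and are independent. By isotropy in colour and in the transverse plane, the inclusive cross section for dilaton systems is
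\beq\label{INCL}
\frac{d\sigma}{dy}=\lambda\int d^2b\,d^2z\av{(E_A^a\cdot E^a_y)^2}
=\frac{\lambda\,N_AN_B}{2(N_c^2-1)}\;e^{\Delta Y},
\eeq
where $N_{A,B}$ are the mean values of $N$ for the unevolved sources. The ladder result for this quantity is thus unchanged, as the AGK rules \cite{AGK} suggest.

Since $0\le S\le1$, the inelastic cross section $\int d^2b\,(1-S^2)$ lies between $\st/2$ and $\st$. For $\mu>0$ the multiplicity per unit of rapidity therefore lies between two positive multiples of $s^\Delta/\ln^2s$. For $\mu=0$ it grows at least as $s^{\Delta/2-o(1)}$. The small, energy independent multiplicity found in \re{KLT} is a property of the single ladder.

\section{Summary and discussion}

We have extended the forward ladder of \re{KLT} to the leading logarithmic $S$--matrix of the theory \eq{LAG} at order $g^0$, for all impact parameters and any number of exchanged gluons. The power $s^\Delta$ survives in the inclusive spectrum, but not in the total cross section. With massless gluons the exponent of $\st$ is positive and at most $\Delta/2$. The power comes from Coulomb tails, as in \re{KW}. With a gluon mass the cross section grows as $\ln^2s$.

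The difference from the falling cross sections of Refs.~\cite{AASB,BF} can be understood from sec.~4. A single amplitude multiplied by noise typically decays. The gluon field is instead redistributed among many transverse modes, which cannot all fluctuate together. Eqs.~\eq{GLOW} and \eq{KEY} show that the gain exceeds the loss for every configuration.

For orientation, the values $a=0.77\div1.03$ of \re{KLT} give $\Delta_0=0.15\div0.27$ in the two--dilaton approximation. The upper bound on the exponent in \eq{MAIN0} is then $0.07\div0.13$. For $\mu\ll M_0$ we have $\omega(t)\to\Delta$ at fixed $t/4\mu^2<1$. The upper coefficient in \eq{MAIN} then becomes $\pi\Delta^2/2\mu^2$, which differs from the lower one only by the replacement of $\gamma$ with $\Delta$. It is of order $0.1$~mb for $\mu=0.5$~GeV. With $M_0=3$~GeV the slope \eq{SLOPE} is $0.02\div0.03$~GeV$^{-2}$, about ten times smaller than the phenomenological value \cite{DL}. Since $a$ is not small, these numbers are only indicative.

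Three limitations should be kept in mind. First, \eq{MAIN} and \eq{MAIN0} are statements about the leading logarithmic sum. We have not bounded the subleading logarithms, the gluon self--interactions or the recoil of the sources, all of which may matter in strong fields. Second, the gluon mass is an input. Third, the estimate \eq{POS} establishes the sign of $\gamma$ but is too weak for phenomenology. Its proof uses the tail of the propagator \eq{PROP} well above $M_0$, and we make no claim for other cutoffs. The value of $\gamma$, and the existence of a limit of $\st/\ln^2s$, remain open. Both are questions about the linear equation \eq{LANG}.

\end{document}
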